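\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Creating Bell states and other entangled states of quantum dots
with unit efficiency by one measurement of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that measuring a quantized driving field can prepare exact entangled
states of coupled quantum dots with probability one, after a single interaction
of arbitrarily short duration $t$. For two dots the photon parity suffices. Both
outcomes are Bell states, and the mean photon number asymptotically reaches the
lower bound $(\pi/4gt)^2$, where $g$ is the coupling. For $N$ identical dots a
more general measurement gives any symmetric state up to a known rotation, and
we find the least photon number for every target as $t\to0$. With unequal
couplings, almost every state of $N$ dots is obtained. The infidelity due to
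phonons is bounded to all orders and vanishes as the pulse is shortened.

{\bf PACS number(s): 03.67.-a, 42.50.Dv, 71.35.-y}
\end{abstract}
\maketitle

Entanglement entered physics as an objection to quantum mechanics[1], and Bell's
inequality[2] made that objection a matter for experiment. Today entangled
states are a resource for cryptography and teleportation[3]. Such uses call for
a source that gives the desired state exactly, succeeds in every run, and acts
before decoherence sets in.

Excitons in coupled quantum dots can be entangled by a classical laser
pulse[4]. Yi, Jin and Zhou[5] proposed to quantize the pulse and measure its
photon number. They obtained a Bell state conditionally, at selected pulse
lengths, and treated phonons to first order. Many schemes based on measuring a
field have followed. Coherent fields give high-fidelity Bell states with
probability below one, after a time longer than the collapse time[6]. Detection
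of single photons heralds general symmetric states, again in only a fraction of
the runs[7]. Dispersive readout with feedback is deterministic, but is slow on
the scale of the vacuum Rabi period[8]. The closest work is that of Imai, who
showed that bright cat light followed by a parity measurement[9], or squeezed
light followed by homodyne detection[10], quickly creates cat or Dicke states.
That analysis concerns particular states, and its analytic results neglect the
back-action on the field. Exact deterministic preparation of all symmetric
states is known through sequences of control pulses, as shown for the resonant
coupling by Deliyannis and Marvian[11]. The speed is then set by the vacuum
coupling, unless the mode is squeezed repeatedly during the interaction[12].

In this paper we obtain unit fidelity, unit efficiency and arbitrarily short
interaction time together, with no control during the interaction. We first
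give a scheme for two dots, and show that its photon number is optimal and that
the measurement is indispensable. We then extend it to every symmetric state of
$N$ dots, find the optimal photon number for each, and treat unequal dots.
Decoherence is discussed last.

Our starting point is the model of $N$ identical dots[4,5] coupled to one mode.
In the frame rotating at the field frequency $\omega$, and apart from a
constant,
\begin{equation}
H=D+g(aJ_++a^\dagger J_-),\qquad D=\Delta J_z-WJ_z^2. \tag{1}
\end{equation}
Here ${\bf J}$ is the collective spin $N/2$, $\Delta$ is the band gap minus
$\omega$, $W$ is the interdot interaction, and $g>0$. We use the rotating-wave
coupling[13], in which each exciton costs one photon. (Reference [5] keeps the
counter-rotating term for the biexciton transition, and takes the vacuum and
the biexciton to be degenerate.) Let $K=J_z+N/2$ be the exciton number and
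$|k\rangle$ the symmetric state with $k$ excitons. The dots start in
$|0\rangle$ and the field in a pulse $\sum_nc_n|n\rangle_f$. After a time $t$
the field is measured once.

Since $K+a^\dagger a$ is conserved, the state at time $t$ is
\begin{equation}
|\Psi\rangle=\sum_{n,k}c_nu_k(n)|k\rangle|n-k\rangle_f,\qquad
u_k(n)=\langle k|e^{-iH_nt}|0\rangle, \tag{2}
\end{equation}
where
\begin{equation}
H_n=D+g\big(J_+\sqrt{n-K}+\sqrt{n-K}\,J_-\big), \tag{3}
\end{equation}
and the square root is read as zero for $K>n$. We have
$\|\sqrt{n-K}-\sqrt n\|\le\sqrt N$ and $\|J_\pm\|\le(N+1)/2$. Hence, for all
$n$,
\begin{equation}
\|H_n-D-2g\sqrt nJ_x\|\le g(N+1)\sqrt N. \tag{4}
\end{equation}
With $C=\|D\|+g(N+1)\sqrt N$ and the pulse area $\theta_n=2gt\sqrt n$, this
gives
\begin{equation}
\big\|e^{-iH_nt}|0\rangle-e^{-i\theta_nJ_x}|0\rangle\big\|\le Ct. \tag{5}
\end{equation}
The exciton distribution $P_k(n)=|u_k(n)|^2$ is therefore within $2Ct$, in
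$\ell^1$ norm, of the binomial distribution $B(\theta_n)$, where
$B_k(\theta)=\binom Nk\sin^{2k}(\theta/2)\cos^{2N-2k}(\theta/2)$.

We also need the theorem of Hughston, Jozsa and Wootters (HJW)[14]. If the
joint state is pure and the reduced state of the dots is
$\rho=\sum_jp_j|T_j\rangle\langle T_j|$, then some generalized measurement of
the field leaves the dots in $|T_j\rangle$ with probability $p_j$. This
principle underlies remote state preparation and entanglement of
assistance[15]. Our task is to produce a suitable $\rho$ exactly with the fixed
Hamiltonian (1).

Let us first take $N=2$, for which $|0\rangle=|00\rangle$,
$|2\rangle=|11\rangle$ and $|1\rangle=(|01\rangle+|10\rangle)/\sqrt2$. Choose a
pulse with only even photon numbers, and require
\begin{equation}
c_mu_0(m)=c_{m+2}u_2(m+2)\qquad(m=0,2,4,\dots). \tag{6}
\end{equation}
A recursion of this kind was used in Ref.[16] to rotate a single atom exactly.
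Inserting it in Eq.(2) gives
\begin{equation}
|\Psi\rangle=\big(|00\rangle+|11\rangle\big)\sum_{m\ \rm even}c_mu_0(m)|m\rangle_f
+\frac{|01\rangle+|10\rangle}{\sqrt2}\sum_{m\ \rm even}c_mu_1(m)|m-1\rangle_f .
\tag{7}
\end{equation}
Each value of the photon parity thus announces an exact Bell state.

Equation (6) has a normalizable solution whenever $u_0(M)=0$ for some even $M$.
To see this, let $m_0$ be the largest even $m\le M$ with $u_2(m)=0$, which
exists because $u_2(0)=0$. Take $c_{m_0}\ne0$, solve Eq.(6) upward as far as
$c_M$, and set all other coefficients to zero. For $W=\Delta=0$,
diagonalization of Eq.(3) gives, for $n\ge1$,
\begin{equation}
u_0(n)=\frac{n-1+n\cos\Omega_nt}{2n-1},\qquad
u_2(n)=-\frac{\sqrt{n(n-1)}\,(1-\cos\Omega_nt)}{2n-1}, \tag{8}
\end{equation}
with $\Omega_n=g\sqrt{4n-2}$. Every even $M\ge2$ is then allowed, with
$\cos\Omega_Mt=-1+1/M$. For instance, $M=2$ gives the pulse
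$(|0\rangle_f-\sqrt2|2\rangle_f)/\sqrt3$ and $t=2\pi/(3\sqrt6\,g)$. The even and
odd outcomes have probabilities $2/3$ and $1/3$.

For arbitrary $W$ we also tune the field frequency. Put
$gt\sqrt M=\pi/2+\xi$ and $\Delta t=2\eta$, with $(\xi,\eta)$ in a small disc
about the origin. As $M\to\infty$ we have $t\to0$. By Eq.(4), $u_0(M)$ converges
uniformly on the disc to $\zeta^2$, where
\begin{equation}
\zeta=\cos\phi+i\frac{\eta}{\phi}\sin\phi=-\xi+\frac{2i}{\pi}\eta+O(\xi^2+\eta^2),
\qquad \phi^2=\Big(\frac\pi2+\xi\Big)^2+\eta^2. \tag{9}
\end{equation}
Along the boundary of the disc, $\zeta^2$ winds twice around zero. The same is
true of $u_0(M)$ for all large $M$, so $u_0(M)$ vanishes somewhere in the disc.
Letting the disc shrink, we obtain for every large even $M$ a solution with
$gt\sqrt M\to\pi/2$ and $\Delta t\to0$.

Along this sequence $Ct\to0$. Equation (5) then gives
$|u_0(m)|=\cos^2(\theta_m/2)+o(1)$ and $|u_2(m+2)|=\sin^2(\theta_m/2)+o(1)$,
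uniformly in $m\le M$. Fix a small $\delta>0$. By Eq.(6), the coefficients
decrease at least geometrically, with a ratio independent of $M$, once
$\theta_m\ge\pi/2+\delta$. The number of steps between $\pi/2+\delta$ and
$\pi/2+2\delta$ is proportional to $M$, so the weight beyond $\pi/2+2\delta$ is
exponentially small in $M$. The mean photon number $\bar n$ therefore obeys
$\limsup gt\sqrt{\bar n}\le\pi/4$.

No pulse can do better, for any $N$. Write $\sigma^i$ for the Pauli operators of
dot $i$, $x_i$ for its excitation probability, and $x=\langle K\rangle/N$. For
an initial photon number $n$, the Schwarz inequality gives
$|\langle a\sigma_+^i\rangle|\le\sqrt{x_i}\sqrt{n(1-x_i)}$. Since $D$ commutes
with $K$,
\begin{equation}
|\dot x|\le\frac{2g}{N}\sum_i|\langle a\sigma^i_+\rangle|\le2g\sqrt{n\,x(1-x)}.
\tag{10}
\end{equation}
Integration yields $x\le h(g^2t^2n)$, with $h(y)=\sin^2\min(\sqrt y,\pi/2)$. The
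function $h$ is concave, because $\sin(2\sqrt y)/(2\sqrt y)$ decreases to zero
on $[0,\pi^2/4]$. Coherences between different $n$ do not contribute to $x$, so
any pulse has $x\le h(g^2t^2\bar n)$.

Now suppose that with probability $p$ the measurement gives a Bell or
Greenberger--Horne--Zeilinger (GHZ) state, in any local bases. Each dot is
excited with probability $1/2$ in such a state, so $x\ge p/2$. Thus
\begin{equation}
p\le2\sin^2\big(gt\sqrt{\bar n}\big)\qquad\text{whenever }gt\sqrt{\bar n}\le\pi/4.
\tag{11}
\end{equation}
In particular, $p=1$ requires $\bar n\ge(\pi/4gt)^2$. We conclude that
\emph{for every $W$, a parity measurement prepares exact Bell states with unit
efficiency at a sequence of times $t\to0$, and the mean photon number
$(1+o(1))(\pi/4gt)^2$ is asymptotically the least possible.}

The measurement is essential for this speed. Add a fictitious mode $\tilde a$ in
its vacuum and put $z=a+\tilde a^\dagger$, as in heterodyne detection[17]. The
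real and imaginary parts of $z$ commute. Under
$H'=\Delta J_z+g(zJ_++z^\dagger J_-)-WN^2/8$, the dots therefore feel a random
classical field and remain in a mixture of product states. The true evolution
leaves $\tilde a$ in its vacuum, and on such states $H'-H$ has norm at most
$g(N+1)/2+|W|N^2/8$. By Duhamel's formula, the true reduced state is within
trace distance
\begin{equation}
\epsilon(t)=t\big[g(N+1)/2+|W|N^2/8\big] \tag{12}
\end{equation}
of a separable state, whatever the pulse. If the field is discarded, the
fidelity with a Bell or GHZ state is at most $1/2+\epsilon(t)$. The argument is
unchanged when classical fields acting on single dots are added to $H$ and $H'$.
Without the measurement, then, no number of photons makes the preparation
arbitrarily fast.

We now turn to an arbitrary symmetric target $|T\rangle$ of $N$ dots. We accept
any outcome $R|T\rangle$, where $R$ is a known collective rotation. This is no
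narrower than accepting all local unitaries, since two symmetric states related
by local unitaries are related by a collective rotation[18].

Take a pulse $\sum_n\sqrt{w_n}|n\rangle_f$ in which every $n$ is a multiple of
$N+1$. The field states $|n-k\rangle_f$ in Eq.(2) are then all different, and
\begin{equation}
\rho=\sum_k\Big(\sum_nw_nP_k(n)\Big)|k\rangle\langle k|. \tag{13}
\end{equation}
We will show that the weights can be chosen to give $\rho=I/(N+1)$ exactly, as
soon as
\begin{equation}
0<t\,\big(12N|\Delta|+144N^2|W|+360\,gN^{3/2}\big)\le\frac1{20}. \tag{14}
\end{equation}
Only the set $S$ of multiples of $N+1$ not exceeding $(\pi/2gt)^2+15N$ will be
used.

Suppose that no such weights exist. A hyperplane then separates the uniform
distribution from all the $P(n)$ with $n\in S$. Equivalently, there is a
traceless Hermitian operator $A$, a function of $K$, such that
\begin{equation}
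F_n\equiv\langle0|e^{iH_nt}Ae^{-iH_nt}|0\rangle<0\qquad\text{for all }n\in S.
\tag{15}
\end{equation}
Let $|{\bf r}\rangle$ be the product state with all Bloch vectors equal to
${\bf r}$, and put $q_X({\bf r})=\langle{\bf r}|X|{\bf r}\rangle$. We write
$\|q\|_1$ for the average of $|q|$ over the sphere. The function $q_A$ has mean
zero. It is not identically zero, because the functions $B_k(\theta)$ are
linearly independent. Its positive part thus has mean $\|q_A\|_1/2>0$. We will
contradict this by comparing $F_n$ with $q_A$. The error must be measured in
terms of $\|q_A\|_1$, which can be exponentially smaller than $\|A\|$.

For any operator $X$ put $v_i=q_{[J_i,X]}$, with $i=x,y,z$. Then
\begin{equation}
q_{J_iX}=\frac N2r_i\,q_X+\frac12v_i-\frac{\rm i}{2}({\bf r}\times{\bf v})_i.
\tag{16}
\end{equation}
At ${\bf r}=\hat z$ this follows from $J_+|\hat z\rangle=0$, and elsewhere by
rotation. On each circle about the axis $i$, $q_X$ is a trigonometric polynomial
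of degree at most $N$, with derivative ${\rm i}v_i$. For any such polynomial $f$,
the Bernstein--Zygmund inequality[19] states that $\int|f'|\le N\int|f|$ over a
period. Hence $\|v_i\|_1\le N\|q_X\|_1$. Equation (16) and its adjoint now give
\begin{equation}
\|q_{J_iX}\|_1\le2N\|q_X\|_1,\qquad\|q_{XJ_i}\|_1\le2N\|q_X\|_1. \tag{17}
\end{equation}

Call a product of $l\ge0$ components of ${\bf J}$, along arbitrary unit vectors,
a word of length $l$. Define $[X]$ as the infimum of
$\sum_\alpha|d_\alpha|(12N)^{l_\alpha}$ over all expansions of $X$ in words, with
coefficients $d_\alpha$ and lengths $l_\alpha$. This norm dominates the operator
norm, is invariant under rotations and adjoints, and obeys $[XY]\le[X][Y]$. Set
\begin{equation}
\mu({\bf r})=\sup_{[X],[Y]\le1}|\langle{\bf r}|XAY|{\bf r}\rangle|. \tag{18}
\end{equation}
Resolve every unit vector along the three axes. In an operator with $[X]\le1$,
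each of the $3^l$ words of length $l$ in $J_x,J_y,J_z$ then has a coefficient of
modulus at most $(12N)^{-l}$. Equation (17) gives
\begin{equation}
\|\mu\|_1\le\sum_{l,l'\ge0}\Big(\frac{3\cdot2N}{12N}\Big)^{l+l'}\|q_A\|_1
=4\|q_A\|_1. \tag{19}
\end{equation}
Both $q_A$ and $\mu$ depend only on the polar angle $\theta$, which we measure
from the Bloch vector of $|0\rangle$.

Given $\theta\in[0,\pi]$, put $\nu=\theta/2gt$ and let $n$ be the least multiple
of $N+1$ with $n\ge\nu^2+13N$. Then $n\le\nu^2+15N$, so $n\in S$. Write
\begin{equation}
H_n=\frac\theta tJ_x+V,\qquad V=D+g(J_+Z+ZJ_-),\qquad Z=\sqrt{n-K}-\nu. \tag{20}
\end{equation}
Since $[K]\le12.5N<n$, the binomial series of the square root converges in our
norm, and
\begin{equation}
[Z]\le\big(\sqrt n-\sqrt{n-12.5N}\big)+\big(\sqrt n-\nu\big)
\le\sqrt{12.5N}+\sqrt{15N}<7.5\sqrt N. \tag{21}
\end{equation}
Together with $[J_z]\le12N$ and $[J_\pm]\le24N$, this turns Eq.(14) into
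$t[V]\le1/20$.

Next write $e^{-iH_nt}=Ue^{-i\theta J_x}$. The Dyson series of $U$ contains only
rotated copies of $V$, so $[U-I]\le e^{1/20}-1$. Moreover
$F_n=q_{U^\dagger AU}({\bf r})$, where
$|{\bf r}\rangle=e^{-i\theta J_x}|0\rangle$ has polar angle $\theta$. It follows
that
\begin{equation}
|F_n-q_A(\theta)|\le(e^{1/10}-1)\,\mu(\theta). \tag{22}
\end{equation}
By Eq.(15), the left side is at least the positive part of $q_A(\theta)$.
Averaging over the sphere and using Eq.(19), we find
$1/2\le4(e^{1/10}-1)<0.43$, a contradiction.

The required weights therefore exist. They solve a linear program, and by
Carath\'eodory's theorem $N+1$ photon numbers suffice. The joint state is then
$(N+1)^{-1/2}\sum_k|k\rangle|f_k\rangle$ with orthonormal field states
$|f_k\rangle$. By Schur's lemma, the average of
$R|T\rangle\langle T|R^\dagger$ over all rotations is $I/(N+1)$. Carath\'eodory's
theorem reduces this average to at most $(N+1)^2$ states
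$|T_j\rangle=R_j|T\rangle$, with weights $p_j$. The operators
\begin{equation}
E_j=(N+1)p_j|\tilde T_j\rangle\langle\tilde T_j|,\qquad
|\tilde T_j\rangle=\sum_k\langle T_j|k\rangle|f_k\rangle, \tag{23}
\end{equation}
sum to the identity on the span of the $|f_k\rangle$, and outcome $j$ leaves the
dots in $|T_j\rangle$.

Hence \emph{for every $t$ obeying Eq.(14), a single pulse of at most
$(\pi/2gt)^2+15N$ photons allows any symmetric state to be prepared exactly and
with probability one, up to a known rotation.} The pulse does not depend on the
target. For $D=0$ the longest allowed $t$ needs $O(N^3)$ photons. The constant
given by our estimates is large, about $10^8$, and we have not optimized it.

For a given target fewer photons are enough. Let ${\cal C}_T$ be the set of
mixtures of rotated copies of $|T\rangle$. Let ${\cal S}_\Theta$ be the set of
mixtures of states $|{\bf r}\rangle$ with polar angle at most $\Theta$. Both are
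compact and convex, and we define
\begin{equation}
\Theta_T=\min\{\Theta:\ {\cal C}_T\cap{\cal S}_\Theta\ne\emptyset\}. \tag{24}
\end{equation}
The average of $|{\bf r}\rangle\langle{\bf r}|$ over the azimuth is diagonal,
with entries $B_k(\theta)$. These are polynomials of degree $N$ in $\cos\theta$.
The Gauss--Legendre rule with $\lfloor N/2\rfloor+1$ nodes thus writes
$I/(N+1)\in{\cal C}_T$ as a mixture that avoids the poles, and $\Theta_T<\pi$
for every target. Let $n_T(t)$ be the least $n$ such that some pulse with no
component above $n$ photons, followed by some measurement, prepares the target
exactly and with probability one.

To bound $n_T$ from below, note that any such scheme has $\rho\in{\cal C}_T$.
Averaging $\rho$ over rotations about $z$ keeps it in ${\cal C}_T$, and gives
Eq.(13) with $w_n=|c_n|^2$. By Eq.(5), this state lies within $2Ct$ of
${\cal S}_\Theta$ in trace norm, where $\Theta=2gt\sqrt{n_T(t)}$. Disjoint
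compact sets are a positive distance apart, so
$\liminf_{t\to0}2gt\sqrt{n_T(t)}\ge\Theta_T$.

For the upper bound, take a state in ${\cal C}_T\cap{\cal S}_{\Theta_T}$ and a
small $\delta>0$. Average it over the rotations of angle at most $\delta$, with
the Haar measure, and then over rotations about $z$. The result $\rho'$ is a
diagonal state in ${\cal C}_T$. It is a mixture of the $B(\theta)$, with an
atomless distribution of $\theta$ on $[0,\Theta_T+\delta]$.

This makes $\rho'$ an interior point of the convex hull of these $B(\theta)$,
within the space of normalized distributions. Otherwise there would be a nonzero
vector $f$ with $\sum_kf_kB_k(\theta)\ge0$ on the interval and with zero
average. That nonzero polynomial would have infinitely many roots. It follows
that $\rho'$ is interior to the hull of finitely many points $B(\vartheta_j)$,
with $\vartheta_j\le\Theta_T+\delta$, and it remains so when they are slightly
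moved.

Let $n_j$ be the largest multiple of $N+1$ with $\theta_{n_j}\le\vartheta_j$. By
Eq.(5), $P(n_j)\to B(\vartheta_j)$ as $t\to0$. For all small $t$, suitable
weights in Eq.(13) therefore give exactly $\rho'$, and the HJW theorem supplies
the measurement. As $\delta$ is arbitrary, \emph{the least photon number for any
symmetric target is determined by}
\begin{equation}
\lim_{t\to0}2gt\sqrt{n_T(t)}=\Theta_T , \tag{25}
\end{equation}
\emph{at fixed $N$, $\Delta$ and $W$.}

As an example take the GHZ state with $N\ge2$. The states
$(|\hat x\rangle\pm|{-\hat x}\rangle)/\sqrt2$ are both rotated copies of it, and
their equal mixture lies in ${\cal S}_{\pi/2}$. No smaller angle is possible,
because $\langle J_z\rangle=0$ throughout ${\cal C}_T$. Thus $\Theta_T=\pi/2$,
and the bound $(\pi/4gt)^2$ found from Eq.(11) is asymptotically attained for
every $N$.

Real dots are not identical, and this can be put to use. Give them couplings
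$g_i$ for which the $2^N$ sums $G_s=\sum_is_ig_i$, $s_i=\pm1$, are all
different. Let $D$ be any Hamiltonian of the dots that conserves $K$, and fix
any $t>0$. Now $H_n=\sqrt n\,G+D+O(n^{-1/2})$ with $G=\sum_ig_i\sigma_x^i$. The
eigenstates $|s\rangle$ of $G$ are nondegenerate, and we choose their phases so
that $\langle s|0\rangle=2^{-N/2}$. Perturbation theory in $n^{-1/2}$ gives
\begin{equation}
e^{-iH_nt}|0\rangle=2^{-N/2}\sum_se^{-it(\sqrt nG_s+\langle s|D|s\rangle)}|s\rangle
+O(n^{-1/2}). \tag{26}
\end{equation}
Choose $\lambda>0$ such that $t\lambda(G_s-G_{s'})$ is not a multiple of $2\pi$
for any $s\ne s'$. For $j=1,\dots,L$, let $n_j$ be the multiple of $N+1$ nearest
to $(b+j\lambda)^2$, so that $\sqrt{n_j}=b+j\lambda+O(1/b)$. Use the equal
superposition of these photon numbers.

The reduced state $\rho$ is the equal mixture of the $L$ states (26), with the
coherences between different exciton numbers deleted. In that mixture the
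off-diagonal elements in the basis $|s\rangle$ are geometric sums of size
$O(1/L)$, up to errors $O(1/b)$. The deletion fixes the identity and does not
increase distances. Hence $\rho$ can be brought arbitrarily close to $I/2^N$.

Let $|T\rangle$ be any state of the $N$ dots, and let $Q$ and $Q'$ run over the
$4^N$ Pauli products. Put $\chi_{QQ'}=1$ if they commute and $-1$ otherwise.
Suppose that $\langle T|Q|T\rangle\ne0$ for all $Q$, which holds for almost
every target. Then, as in covariant tomography[20],
\begin{equation}
\rho=\sum_Qp_Q\,Q|T\rangle\langle T|Q,\qquad
p_Q=4^{-N}\sum_{Q'}\chi_{QQ'}\frac{{\rm Tr}(\rho Q')}{\langle T|Q'|T\rangle}.
\tag{27}
\end{equation}
One checks this by taking the trace against each Pauli product. At $\rho=I/2^N$
all the $p_Q$ equal $4^{-N}$, so they are positive nearby, and the HJW theorem
applies. For the remaining targets, choose the pulse so that
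$\rho\ge(1-\varepsilon)I/2^N=(1-\varepsilon)4^{-N}\sum_QQ|T\rangle\langle T|Q$,
and declare the remainder a failure.

Therefore \emph{with such couplings and any $t>0$, almost every state of $N$
dots can be prepared exactly and with probability one, up to a known Pauli
operator. Every state can be prepared exactly with an arbitrarily small,
heralded probability of failure.} The photon number must now be exponential in
$N$. With at most $n$ photons, the pulse and the field state selected by the
measurement contain $2n$ complex parameters together. A set of targets of
positive measure thus requires $2n\ge2^N-1$. A related remote preparation of many
qubits, by one photon spread over many time bins, is given in Ref.[21].

It remains to examine how these schemes withstand acoustic phonons. We take
\begin{equation}
{\cal H}=H+\sum_\alpha\omega_\alpha b_\alpha^\dagger b_\alpha
+\frac12\sum_i\sigma_z^iX_i,\qquad
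X_i=\sum_\alpha\big(\gamma_{i\alpha}b_\alpha^\dagger+\gamma_{i\alpha}^*b_\alpha\big).
\tag{28}
\end{equation}
The phonons start in a thermal state uncorrelated with the dots, and we assume
that $\Lambda^2=\max_i\langle X_i^2\rangle$ is finite. The collective coupling of
Ref.[5] is the case of equal $X_i$.

For any of our deterministic schemes, the fidelity $\bar F$ averaged over the
outcomes is the expectation of
$\Pi=\sum_j|T_j\rangle\langle T_j|\otimes E_j$, where $E_j$ are the measurement
operators. This operator satisfies $0\le\Pi\le I$ and
$\Pi|\Psi\rangle=|\Psi\rangle$, so that $\Pi\ge|\Psi\rangle\langle\Psi|$. Purify
the phonon state. Along the evolution without phonon coupling, the last term of
Eq.(28) produces a vector of norm at most $N\Lambda/2$. By Duhamel's formula, the
true and ideal state vectors differ by at most $N\Lambda t/2$. Consequently
\begin{equation}
1-\bar F\le(N\Lambda t/2)^2, \tag{29}
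\end{equation}
with no weak-coupling or Markov approximation.

One may instead use the master equation of Ref.[5],
$\dot\varrho=-i[H,\varrho]-\Gamma[J_z,[J_z,\varrho]]$, for the joint state
$\varrho$ of dots and field. Let ${\cal P}$ project on the ideal joint state at
each time. We have
$[J_z,[J_z,{\cal P}]]\le J_z^2{\cal P}+{\cal P}J_z^2\le N^2/2$, so
${\rm Tr}({\cal P}\varrho)$ falls at a rate of at most $\Gamma N^2/2$. To all
orders in $\Gamma$,
\begin{equation}
1-\bar F\le\Gamma N^2t/2. \tag{30}
\end{equation}
For the parity scheme, Eqs.(29) and (30) become, asymptotically,
$\pi^2\Lambda^2/(16g^2\bar n)$ and $\pi\Gamma/(2g\sqrt{\bar n})$. Both vanish for
a bright pulse, however large $\Lambda$ or $\Gamma$ is compared with $g$. The odd
outcome suffers no error at all from collective phonons. They preserve the
symmetric subspace and the even value of $K+a^\dagger a$, so an odd photon number
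still implies the state $(|01\rangle+|10\rangle)/\sqrt2$.

These estimates count the interaction time only. We assume that the pulse and
the measurement are available, and that the dots do not evolve during the
readout. Except in the parity scheme, the measurement is a general one. The
model also requires $g\sqrt n\ll\omega$, where $n$ is the largest photon number
in the pulse. Photon loss at rate $\kappa$ adds at most $\kappa nt$ to Eq.(30),
by the same argument. This term grows as the pulse is shortened, so a lossy mode
limits the useful brightness.

To summarize, measuring the driving field makes the preparation of exciton
entanglement exact and deterministic at interaction times for which the
unmeasured dots are almost separable. Photon parity gives Bell states with the
asymptotically optimal number of photons. A general measurement gives every
symmetric state, at the photon cost (25), and almost every state when the
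couplings differ. The error due to phonons tends to zero with the pulse length.

\end{document}
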